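\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\newtheorem*{introtheo}{Theorem~\ref{theo:main}}
\theoremstyle{definition}
\newtheorem*{remk}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\Gm}{\Gamma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Forb}{\operatorname{Forb}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\wid}{\mathfrak{w}}
\newcommand{\br}{\mathfrak{b}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\emphd}[1]{\textbf{\textsf{#1}}}
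\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\mainstatement}{%
Every subshift $X \subseteq k^\Gm$ with $\br(X) > 0$ satisfies
$\wid(X) \geq \br(X)$. In addition, for each $h < \br(X)$, it contains a
nonempty subshift $X'$ such that:
\begin{enumerate}
\item $\wid^\ast(X') \geq h$;
\item when $\Gm$ is sofic, $h(X', \Sigma) \geq h$ for all sofic
approximations $\Sigma$;
\item $X'$ carries an invariant probability measure $\mu$ that admits a factor
map \[\pi \colon ([0,1]^\Gm, \lambda^\Gm) \to (X', \mu).\]
\end{enumerate}}

\title{Building Large Free Subshifts by Undoing the Last Move}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernshteyn~\cite{Ber} proved that, over any countably infinite group, a subshift
of breadth greater than $h > 0$ contains a subshift that has pointwise width at
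least $h$, has entropy at least $h$ if the group is sofic, and supports a factor
of a Bernoulli measure. His argument rests on the Lov\'asz Local Lemma and on a
measurable version of it. We give a short, self-contained proof of the full
theorem. Both versions of the Local Lemma are replaced by one estimate for
Moser--Tardos resampling, which we prove by a direct induction, without witness
trees.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Fix a countably infinite group $\Gm$, with identity $\one$, and an
integer $k \geq 2$, which also stands for the set $\set{0, \ldots, k-1}$. We
write $\N = \set{0,1,\ldots}$ and let $\lambda$ be Lebesgue measure on $[0,1]$.
The \emphd{left} and \emphd{right shifts} of a function $x$ on $\Gm$ are
\[
  (\gamma \cdot x)(\delta) \defeq x(\delta\gamma)
  \qquad\text{and}\qquad
  (x \cdot \gamma)(\delta) \defeq x(\gamma\delta).
\]
Invariance and equivariance always refer to the left shift. A \emphd{subshift}
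is a closed invariant subset of $k^\Gm$, and it is \emphd{free} when none of its
points is fixed by an element $\gamma \neq \one$.

The existence of nonempty free subshifts for every $\Gm$ is due to Gao, Jackson,
and Seward~\cite{GJS1,GJS2}. Aubrun, Barbieri, and Thomass\'e~\cite{ABT} found a
short proof based on the Lov\'asz Local Lemma (LLL). Bernshteyn~\cite{Ber} then
answered two questions of Souto by producing free subshifts whose Hausdorff
dimension and sofic entropy come arbitrarily close to $\log_2 k$. He deduced this
from a general theorem that relates the \emph{breadth} $\br$ of a subshift to
\emph{width} $\wid$, \emph{pointwise width} $\wid^\ast$, and entropy; the
definitions are recalled in Sections~\ref{sec:prelim} and~\ref{sec:main}. Our
aim is a simpler proof of that theorem:

\begin{introtheo}[{Bernshteyn \cite[Theorem~3.4]{Ber}}]
\mainstatement
\end{introtheo}

The proof in \cite{Ber} imports two tools. Part (ii) uses the LLL in its counting
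form. Part (iii) uses the measurable LLL of \cite{BerMeas}, which is in turn
built on the theory of Moser and Tardos~\cite{MT}. The closest simplification we
know of is by Rosenfeld~\cite{Ros}, who obtains nonemptiness, freeness, and
entropy bounds for amenable groups by elementary counting. That method does not
produce the factor map in~(iii).

Here both tools are replaced by Lemma~\ref{lemma:key}. Put a stack of random
colors at each site, and let a \emph{move} remove a forbidden pattern from the
tops of the stacks. The lemma bounds the expected number of reachable positions
whose last move is forced to touch a given finite set. Its proof consists of
undoing one move and applying the inductive hypothesis. Thus there are no witness
trees to construct or enumerate, and no dependency graph to examine. Applied to
a single site, the lemma yields the factor map. Applied to an entire finite model
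of $\Gm$, it yields the entropy bound. Beyond this lemma we need only compactness
and basic probability.

Several ingredients come from earlier work. Resampling from a table of random
values is due to Moser and Tardos~\cite{MT}; it was used to build factor maps in
\cite{BerMeas} and to count solutions by Harris and Srinivasan~\cite{HS}. Our
hypothesis \eqref{eq:sparse} is a sitewise form of Rosenfeld's condition. It is
also the Gruber--Kunz condition for polymer gases~\cite{GK}, and our recursion
\eqref{eq:recursion} has the shape of the Kirkwood--Salzburg equations as treated
by Bissacot, Fern\'andez, and Procacci~\cite{BFP}. That resampling converges
under conditions of this kind is known through witness trees and related
structures \cite{KS,Peg,FLP}. Exchanging disjoint moves is the principle behind
Viennot's heaps of pieces~\cite{Vie}, and breaking symmetry with coin tosses is
familiar from Luby's algorithm~\cite{Luby}. Finally, the product construction in
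\S\ref{subsec:width} and the idea of copying patterns to a sofic model are taken
from~\cite{Ber}; we prove both steps in full, in the shorter form that
\eqref{eq:sparse} permits. What we contribute is the direct induction on
positions and the derivation of the whole theorem from it.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions and notation}

A \emphd{pattern} on a countable set $V$ is a function $\phi$ from a nonempty
finite subset of $V$ to $k$. Functions are regarded as sets of pairs, so
$|\phi| = |\dom(\phi)|$, and $\phi \subseteq x$ says that $x$ extends $\phi$. A
pattern \emphd{meets} or \emphd{misses} a subset of $V$ according as its domain
does. For a set $\Phi$ of patterns and $v \in V$, put
\[
  \Phi(v) \defeq \set{\phi \in \Phi : v \in \dom(\phi)},
  \qquad
  \Forb(\Phi) \defeq \set{x \in k^V : \phi \not\subseteq x
  \text{ for all } \phi \in \Phi}.
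\]
We say that $\Phi$ \emphd{covers} $Y \subseteq k^V$ if each $y \in Y$ extends a
member of $\Phi$. Any cover of a closed set has a finite subcover, by
compactness.

The formulas for the shifts also apply to patterns on $\Gm$, with
$\dom(\gamma \cdot \phi) = \dom(\phi)\gamma^{-1}$ and
$\dom(\phi \cdot \gamma) = \gamma^{-1}\dom(\phi)$. For invariant $\Phi$, the set
$\Forb(\Phi)$ is a subshift.

\subsection{Entropy for sofic groups}

We use the formulation of \cite[\S2.4]{Ber}. A \emphd{pseudo-action} $\alpha$ on
a nonempty finite set $V$ is an arbitrary map $\Gm \times V \to V$, written
$(\gamma, v) \mapsto \gamma \cdot v$. Given $S \subseteq \Gm$, call $v \in V$
\emphd{$S$-proper} if $\one \cdot v = v$, the map $\gamma \mapsto \gamma \cdot v$
is injective on $S$, and
\[
  \gamma \cdot (\delta \cdot v) = (\gamma\delta) \cdot v
  \qquad\text{whenever } \gamma,\ \delta,\ \gamma\delta \in S.
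\]
A sequence $\Sigma = (\alpha_n)$ of pseudo-actions on sets $V_n$ is a
\emphd{sofic approximation} if, for every finite $S$, the proportion of
$S$-proper points in $V_n$ tends to $1$. The group is \emphd{sofic} when such a
sequence exists.

For $f \in k^V$ and $v \in V$, let $\pi_f(v) \in k^\Gm$ be the function
$\gamma \mapsto f(\gamma \cdot v)$. Given a subshift $Y$, a finite set
$F \subseteq \Gm$, and $\epsilon > 0$, let $\Col_{\epsilon,F}(Y,\alpha)$ consist
of those $f \in k^V$ such that, for at least $(1-\epsilon)|V|$ points $v$, the
function $\pi_f(v)$ agrees on $F$ with some member of $Y$. The \emphd{entropy} of
$Y$ is
\[
  h(Y,\Sigma) \defeq \inf_{\epsilon, F}\ \limsup_{n \to \infty}
  \frac{\log_2 |\Col_{\epsilon,F}(Y,\alpha_n)|}{|V_n|}.
\]

\section{Main definitions and results}\label{sec:main}

Width and breadth are defined in \cite{Ber} through families of cylinder sets. We
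state the same definitions in terms of the patterns that determine the cylinders.

\subsection{Width and pointwise width}

Write $\rho_h(\Theta) \defeq \sum_{\theta \in \Theta} 2^{-h|\theta|}$ for a set
$\Theta$ of patterns on $\Gm$. The \emphd{width} and the \emphd{pointwise width}
of $Y \subseteq k^\Gm$ are
\begin{align*}
  \wid(Y) &\defeq \inf\set{h \geq 0 : \rho_h(\Theta) \leq 1
  \text{ for some cover } \Theta \text{ of } Y},\\
  \wid^\ast(Y) &\defeq \inf_{y \in Y}
  \min\set{\wid(\overline{\Gm \cdot y}),\ \wid(\overline{y \cdot \Gm})}.
\end{align*}
Clearly $\wid$ is monotone under inclusion.

\subsection{Breadth and sparseness}

For $h > 0$ and a set $\Phi$ of patterns on $\Gm$, put
\[
  \sigma_h(\Phi) \defeq -\sum_{\phi \in \Phi} |\phi| \log_2 (1 - 2^{-h|\phi|}).
\]
The \emphd{breadth} $\br(X)$ of a subshift $X$ is the supremum of the numbers
$h > 0$ for which some $\Phi$ satisfies
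\[
  \Forb(\Gm \cdot \Phi) \subseteq X
  \qquad\text{and}\qquad
  h + \sigma_h(\Phi) < \log_2 k.
\]
It is $0$ if there are no such numbers.

We shall work with a linear condition instead. For $\beta > 1$, a set $\Phi$ of
patterns on a nonempty countable set $V$ is \emphd{$\beta$-sparse} if
\begin{equation}\label{eq:sparse}
  1 + \sum_{\phi \in \Phi(v)} \beta^{-|\phi|} \,\leq\, \frac{k}{\beta}
  \qquad\text{for all } v \in V.
\end{equation}

\subsection{The main result}

All the terms in the theorem have now been defined, and we repeat its statement.

\begin{theo}\label{theo:main}
\mainstatement
\end{theo}

The link with freeness, observed in \cite[Proposition~3.3]{Ber}, is as follows.
If $\gamma \neq \one$ fixes $x$, then the $k$ constant patterns on
$\set{\one,\gamma}$ cover $\overline{x \cdot \Gm}$, which therefore has width at
most $\frac12 \log_2 k$. So $X'$ is free once $h > \frac12 \log_2 k$. Large free
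subshifts arise by taking $X = k^\Gm$, whose breadth is $\log_2 k$.

\section{Proof of Theorem~\ref{theo:main}}

\subsection{The main lemmas}

The first lemma secures pointwise width by forbidding additional patterns. The
second shows that many points survive.

\begin{lemma}\label{lemma:width}
Let $h > 0$, and let $\Phi_0$ be a set of patterns on $\Gm$ with
$h + \sigma_h(\Phi_0) < \log_2 k$. Then $\Phi_0$ is contained in an invariant
$2^h$-sparse set $\Phi$ such that $\wid^\ast(\Forb(\Phi)) \geq h$.
\end{lemma}

\begin{lemma}\label{lemma:sparse}
Let $\Phi$ be an invariant $\beta$-sparse set of patterns on $\Gm$, and let
$Y \defeq \Forb(\Phi)$.
\begin{enumerate}
\item There is an equivariant Borel map $\pi$ from an invariant
$\lambda^\Gm$-conull Borel subset of $[0,1]^\Gm$ to $Y$. In particular,
$Y \neq \varnothing$.
\item Every sofic approximation $\Sigma$ satisfies
$h(Y,\Sigma) \geq \log_2 \beta$.
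\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $h < \br(X)$. After increasing $h$ if necessary, we have $h > 0$ and a set
$\Phi_0$ with $\Forb(\Gm \cdot \Phi_0) \subseteq X$ and
$h + \sigma_h(\Phi_0) < \log_2 k$. Take $\Phi$ from Lemma~\ref{lemma:width}. Then
$X' \defeq \Forb(\Phi) \subseteq X$ satisfies (i). By Lemma~\ref{lemma:sparse},
it is nonempty and satisfies (ii) and (iii), with
$\mu \defeq \pi_\ast(\lambda^\Gm)$. Any $x \in X'$ gives
$\wid(X) \geq \wid(\overline{\Gm \cdot x}) \geq h$, and letting $h$ tend to
$\br(X)$ shows that $\wid(X) \geq \br(X)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lemma:width}}\label{subsec:width}

Put $\beta \defeq 2^h$ and
$\cost(\Psi) \defeq \sum_{\psi \in \Psi} |\psi|\,\beta^{-|\psi|}$. A given
element of $\Gm$ lies in the domains of at most $|\psi|$ left shifts of $\psi$.
Hence $\Gm \cdot \Psi$ is $\beta$-sparse whenever $1 + \cost(\Psi) \leq k/\beta$.
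The set $\Phi_0$ meets this bound with room to spare:
\begin{equation}\label{eq:room}
  1 + \cost(\Phi_0)
  \,\leq\, \prod_{\phi \in \Phi_0} (1 + \beta^{-|\phi|})^{|\phi|}
  \,\leq\, \prod_{\phi \in \Phi_0} (1 - \beta^{-|\phi|})^{-|\phi|}
  \,=\, 2^{\sigma_h(\Phi_0)} \,<\, \frac{k}{\beta}.
\end{equation}
It therefore suffices to show that the set
\[
  B \defeq \set{x \in k^\Gm : \wid(\overline{\Gm \cdot x}) < h
  \text{ or } \wid(\overline{x \cdot \Gm}) < h}
\]
has covers $\Psi$ of arbitrarily small cost, for we can then take
$\Phi \defeq \Gm \cdot (\Phi_0 \cup \Psi)$.

A closed set of width less than $h$ has a finite cover $\Theta$ with
$\rho_h(\Theta) < 1$. So $B$ lies in the union of the countably many sets
\[
  B_\Theta \defeq \set{x : \Theta \text{ covers } \Gm \cdot x}
  \qquad\text{and}\qquad
  B'_\Theta \defeq \set{x : \Theta \text{ covers } x \cdot \Gm},
\]
where $\Theta$ is finite and $\rho_h(\Theta) < 1$. As cost is countably
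subadditive, we may treat these sets one at a time.

Let $D$ be the union of the domains of the members of $\Theta$, and let
$N \geq 1$. Because $\Gm$ is infinite, there are $\gamma_1, \ldots, \gamma_N$ for
which the sets $D\gamma_i$ are pairwise disjoint. If $x \in B_\Theta$, then each
$\gamma_i \cdot x$ extends some $\theta_i \in \Theta$. Thus $B_\Theta$ is covered
by the patterns
\[
  (\gamma_1^{-1} \cdot \theta_1) \cup \dots \cup (\gamma_N^{-1} \cdot \theta_N),
  \qquad \theta_1, \ldots, \theta_N \in \Theta.
\]
Such a pattern has size $\sum_i |\theta_i| \leq N|D|$, so this cover costs at
most $N|D|\,\rho_h(\Theta)^N$, which tends to $0$ as $N \to \infty$. For
$B'_\Theta$, make the sets $\gamma_i D$ disjoint and use
$\theta_i \cdot \gamma_i^{-1}$ in place of $\gamma_i^{-1} \cdot \theta_i$. \qed

\begin{remk}
The inequality $1 + \cost(\Phi_0) \leq k/\beta$ is exactly the hypothesis used by
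Rosenfeld~\cite{Ros}, who left its relation to the hypothesis of \cite{Ber}
undecided. By \eqref{eq:room}, the inequality in the definition of breadth
implies the strict form of Rosenfeld's, and that is all our proof uses.
\end{remk}

\subsection{Undoing the last move}\label{subsec:key}

Let $\Phi$ be a $\beta$-sparse set of patterns on $V$. Choose colors
$\omega(v,i) \in k$, for $v \in V$ and $i \in \N$, uniformly and independently. A
\emphd{position} is a function $t \colon V \to \N$; it records how many colors
have been removed from each stack. The coloring visible at $t$ is
\[
  \omega_t(v) \defeq \omega(v, t(v)).
\]
Write $\|t\| \defeq \sum_v t(v)$, and let $e_\phi$ be the indicator function of
$\dom(\phi)$. If $\phi \in \Phi$ and $\phi \subseteq \omega_t$, then the
\emphd{move} $\phi$ is allowed at $t$ and leads to $t + e_\phi$. A move inspects
and changes only the stacks in its domain, so two consecutive moves with disjoint
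domains can be made in the opposite order.

Let $R$ be the random set of positions reachable from $0$ by finitely many moves.
Call $\phi$ a \emphd{last move} of $t \in R$ if some sequence of moves from $0$
to $t$ ends with $\phi$. For finite $F \subseteq V$, put
\[
  R(F) \defeq \set{t \in R : \text{every last move of } t \text{ meets } F}.
\]
A sequence of moves from $0$ to $t$ inspects only the colors that it removes, that
is, the $\omega(v,i)$ with $i < t(v)$. Consequently, for every fixed $t$,
\begin{equation}\label{eq:indep}
  \text{$\omega_t$ is uniformly distributed and independent of the event
  $t \in R(F)$.}
\end{equation}

\begin{lemma}\label{lemma:key}
For every finite $F \subseteq V$, we have
$\mathbb{E}\,|R(F)| \leq (k/\beta)^{|F|}$.
\end{lemma}

\begin{proof}
Put $c \defeq k/\beta$, so that $c \geq 1$ by \eqref{eq:sparse}, and let
\[
  Z_n(F) \defeq \sum_{\|t\| \leq n} \mathbb{P}[t \in R(F)].
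\]
By monotone convergence, it is enough to prove $Z_n(F) \leq c^{|F|}$. We use
induction on $n$ and, for fixed $n$, on $|F|$. If $n = 0$ or $F = \varnothing$,
then only $t = 0$ contributes, and $Z_n(F) = 1$.

Now let $n \geq 1$ and $v \notin F$, and consider
$t \in R(F \cup \set{v}) \setminus R(F)$. Some last move $\phi$ of $t$ misses
$F$, and so $\phi \in \Phi(v)$. Undoing it gives a position
$s \defeq t - e_\phi \in R$ with $\phi \subseteq \omega_s$. We claim that
\[
  s \in R(F \cup \dom(\phi)).
\]
Otherwise $s$ has a last move $\psi$ that misses $F \cup \dom(\phi)$. Then $t$ is
reached by a sequence ending with $\psi, \phi$. Exchanging these two moves makes
$\psi$ a last move of $t$, which is impossible because $\psi$ misses
$F \cup \set{v}$.

The pair $(\phi, s)$ determines $t$, and $\|s\| < \|t\|$. Summing over these
pairs and using \eqref{eq:indep} at $s$, we get
\begin{equation}\label{eq:recursion}
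  Z_n(F \cup \set{v}) \,\leq\, Z_n(F) +
  \sum_{\phi \in \Phi(v)} k^{-|\phi|}\, Z_{n-1}(F \cup \dom(\phi)).
\end{equation}
By the inductive hypothesis and \eqref{eq:sparse}, the right-hand side is at most
\[
  c^{|F|} + \sum_{\phi \in \Phi(v)} k^{-|\phi|} c^{|F| + |\phi|}
  \,=\, c^{|F|} \Bigl(1 + \sum_{\phi \in \Phi(v)} \beta^{-|\phi|}\Bigr)
  \,\leq\, c^{|F|+1}. \qedhere
\]
\end{proof}

As a first consequence we recover Rosenfeld's counting bound.

\begin{corl}\label{corl:count}
If $V$ is finite, then $|\Forb(\Phi)| \geq \beta^{|V|}$.
\end{corl}

\begin{proof}
The set $R = R(V)$ is almost surely finite. No move is allowed at a position
$t \in R$ that maximizes $\|t\|$, so $\omega_t \in \Forb(\Phi)$ for that $t$. By
\eqref{eq:indep} and Lemma~\ref{lemma:key},
\[
  1 \,\leq\, \sum_t \mathbb{P}[t \in R \text{ and } \omega_t \in \Forb(\Phi)]
  \,=\, \mathbb{E}\,|R| \cdot \frac{|\Forb(\Phi)|}{k^{|V|}}
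  \,\leq\, \frac{|\Forb(\Phi)|}{\beta^{|V|}}. \qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lemma:sparse}}

\emph{Part} (i). We apply \S\ref{subsec:key} with $V = \Gm$ and schedule the moves
equivariantly. Let $z \in [0,1]^\Gm$ have law $\lambda^\Gm$. One fixed Borel map
turns each coordinate $z(\gamma)$ into a sequence of colors
$\omega(\gamma, i) \in k$ and a sequence of coins $\xi(\gamma, n) \in \set{0,1}$,
all uniform and independent. If $\Phi$ is empty, take $\pi(z) \defeq \omega_0$.
Otherwise, fix a list $\phi_0, \phi_1, \ldots$ of the members of $\Phi$ in which
each occurs infinitely often.

Start at $t_0 \defeq 0$. At stage $n$, write $D \defeq \dom(\phi_n)$, and call
$\gamma$ \emphd{active} if $\xi(\gamma,n) = 1$ while $\xi(\delta, n) = 0$ for all
other $\delta \in D^{-1}D\gamma$. The domains $D\gamma$ of the patterns
$\gamma^{-1} \cdot \phi_n \in \Phi$, for active $\gamma$, are pairwise disjoint.
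Let $M_n$ consist of those among these patterns that are contained in
$\omega_{t_n}$, and make all of these moves at once:
\[
  t_{n+1} \defeq t_n + \sum_{\psi \in M_n} e_\psi.
\]
By induction, each $t_n$ is an equivariant Borel function of $z$.

\begin{claim}\label{claim:stops}
Almost surely, the sequence $(t_n(v))_n$ is eventually constant for every
$v \in \Gm$.
\end{claim}

\begin{proof}
First, $t_n$ agrees on any finite set $F$ with some member of $R$. This is clear
for $n = 0$. To pass from $n$ to $n+1$, let $\psi_1, \ldots, \psi_m$ be the
members of $M_n$ that meet $F$; by disjointness there are finitely many. Choose
$s \in R$ that agrees with $t_n$ on $F \cup \bigcup_i \dom(\psi_i)$. The moves
$\psi_1, \ldots, \psi_m$ can be made in succession from $s$, and the result agrees
with $t_{n+1}$ on $F$.

Now, among the positions $s \in R$ with $s(v) = t_n(v)$, take one that minimizes
$\|s\|$. It belongs to $R(\set{v})$, since a last move missing $\set{v}$ could be
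undone. By Lemma~\ref{lemma:key}, the set $R(\set{v})$ is almost surely finite.
Hence the nondecreasing sequence $(t_n(v))_n$ takes only finitely many values.
\end{proof}

Let $t \defeq \lim_n t_n$ and $\pi(z) \defeq \omega_t$. Fix $\phi \in \Phi$. At
the stages $n$ with $\phi_n = \phi$, the events that $\one$ is active are
independent and have the same positive probability. Almost surely infinitely many
of them occur, so one occurs at a stage when $t_n$ already equals $t$ on
$\dom(\phi)$. If $\phi \subseteq \omega_t$, then $\phi \in M_n$ at that stage, and
$t_{n+1}$ exceeds $t$ on $\dom(\phi)$, which is absurd. As $\Phi$ is countable,
$\pi(z) \in Y$ almost surely. The set of $z$ for which $t$ is finite everywhere
and $\omega_t \in Y$ is thus conull. It is also Borel and invariant, and $\pi$ is
Borel and equivariant on it.

\medskip

\emph{Part} (ii). Fix $\epsilon > 0$ and a finite set $F \subseteq \Gm$. Let $K$
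be the set of points of $k^\Gm$ that agree on $F$ with no member of $Y$. It is
closed and covered by $\Phi$, so a finite set $\Phi' \subseteq \Phi$ covers it.
Choose a finite set $S \ni \one$ that contains the domains of all members of
$\Phi'$.

Consider a pseudo-action $\alpha$ on $V$ whose set $W$ of $SS^{-1}$-proper points
has size at least $(1-\epsilon)|V|$. All but finitely many terms of $\Sigma$ are
of this kind. For a pattern $\phi$ on $\Gm$ and $v \in V$, define a set of pairs
\[
  \phi^v \defeq \set{(\delta \cdot v,\ \phi(\delta)) : \delta \in \dom(\phi)}.
\]
When $\phi \in \Phi'$ and $v \in W$, this is a pattern on $V$ of size $|\phi|$.
Let $\Psi \defeq \set{\phi^v : \phi \in \Phi',\ v \in W}$.

The set $\Psi$ is $\beta$-sparse. Indeed, suppose that $\phi \in \Phi'$,
$v \in W$, and $u = \gamma \cdot v$ with $\gamma \in \dom(\phi)$. Since $v$ is
$SS^{-1}$-proper, $(\delta\gamma^{-1}) \cdot u = \delta \cdot v$ for all
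$\delta \in \dom(\phi)$, and therefore $\phi^v = (\gamma \cdot \phi)^u$. So every
member of $\Psi(u)$ equals $\chi^u$ for some $\chi \in \Phi(\one)$ of the same
size. Hence \eqref{eq:sparse} for $\Psi$ at $u$ follows from \eqref{eq:sparse}
for $\Phi$ at $\one$.

If $f \in \Forb(\Psi)$ and $v \in W$, then $\pi_f(v)$ extends no member of
$\Phi'$ and so lies outside $K$. Thus
$\Forb(\Psi) \subseteq \Col_{\epsilon,F}(Y,\alpha)$, and
Corollary~\ref{corl:count} gives
\[
  |\Col_{\epsilon,F}(Y,\alpha)| \,\geq\, \beta^{|V|}.
\]
Since $\epsilon$ and $F$ were arbitrary, $h(Y,\Sigma) \geq \log_2 \beta$. \qed

\begin{thebibliography}{Ber19b}

\bibitem[ABT19]{ABT}
N.~Aubrun, S.~Barbieri, and S.~Thomass\'e,
\emph{Realization of aperiodic subshifts and uniform densities in groups},
Groups Geom. Dyn. \textbf{13} (2019).

\bibitem[Ber19a]{Ber}
A.~Bernshteyn,
\emph{Building large free subshifts using the Local Lemma},
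Groups Geom. Dyn. \textbf{13} (2019); arXiv:1802.07123.

\bibitem[Ber19b]{BerMeas}
A.~Bernshteyn,
\emph{Measurable versions of the Lov\'asz Local Lemma},
Adv. Math. \textbf{353} (2019); arXiv:1604.07349.

\bibitem[BFP10]{BFP}
R.~Bissacot, R.~Fern\'andez, and A.~Procacci,
\emph{On the convergence of cluster expansions for polymer gases},
J. Stat. Phys. \textbf{139} (2010); arXiv:1002.3261.

\bibitem[FLP22]{FLP}
P.\,M.\,S.~Fialho, B.\,N.\,B.~de Lima, and A.~Procacci,
\emph{Moser--Tardos resampling algorithm, entropy compression method and the
subset gas}, Ann. Inst. H. Poincar\'e D \textbf{9} (2022), 435--471.

\bibitem[GJS09]{GJS1}
S.~Gao, S.~Jackson, and B.~Seward,
\emph{A coloring property for countable groups},
Math. Proc. Cambridge Philos. Soc. \textbf{147} (2009).

\bibitem[GJS16]{GJS2}
S.~Gao, S.~Jackson, and B.~Seward,
\emph{Group colorings and Bernoulli subflows},
Mem. Amer. Math. Soc. \textbf{241} (2016).

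\bibitem[GK71]{GK}
C.~Gruber and H.~Kunz,
\emph{General properties of polymer systems},
Comm. Math. Phys. \textbf{22} (1971).

\bibitem[HS16]{HS}
D.\,G.~Harris and A.~Srinivasan,
\emph{Algorithmic and enumerative aspects of the Moser--Tardos distribution},
Proc. SODA (2016); arXiv:1507.02674.

\bibitem[KS11]{KS}
K.~Kolipaka and M.~Szegedy,
\emph{Moser and Tardos meet Lov\'asz}, Proc. STOC (2011).

\bibitem[Lub86]{Luby}
M.~Luby,
\emph{A simple parallel algorithm for the maximal independent set problem},
SIAM J. Comput. \textbf{15} (1986).

\bibitem[MT10]{MT}
R.~Moser and G.~Tardos,
\emph{A constructive proof of the general Lov\'asz Local Lemma},
J. ACM \textbf{57} (2010).

\bibitem[Peg14]{Peg}
W.~Pegden,
\emph{An extension of the Moser--Tardos algorithmic local lemma},
SIAM J. Discrete Math. \textbf{28} (2014); arXiv:1102.2853.

\bibitem[Ros22]{Ros}
M.~Rosenfeld,
\emph{Finding lower bounds on the growth and entropy of subshifts over countable
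groups}, arXiv:2204.00394 (2022).

\bibitem[Vie86]{Vie}
G.\,X.~Viennot,
\emph{Heaps of pieces, I: Basic definitions and combinatorial lemmas},
Lecture Notes in Math. \textbf{1234}, Springer, 1986.

\end{thebibliography}

\end{document}
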